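\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Covering by polynomial planks of different widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazyrin, Karasev, and Polyanskii proved that the unit ball has a point at distance at least $1/n$ from the zero set of any nonzero real polynomial of degree $n$. They conjectured that, whenever $\sum\delta_k\deg P_k\le 1$, some point of the ball is at distance at least $\delta_k$ from the zero set of every $P_k$. We disprove this conjecture in every dimension $d\ge2$, already for two polynomials, and we also disprove its spherical version.

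On the other hand, we show that both conjectures become true when their constants are multiplied by $2/\pi$. For the sphere, this improves the best known constant by a factor of $e$. We also show that the polynomial analog of Bang's theorem for convex bodies of given width fails for the regular triangle and a single polynomial.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bang \cite{bang}, planks covering the unit ball $B^d\subset\R^d$ have total width at least $2$. Its spherical counterpart is the zone conjecture of Fejes T\'oth, proved by Jiang and Polyanskii \cite{jp}. Ortega-Moreno \cite{om} and Zhao \cite{zhao} treated equal zones by maximizing a product of linear forms. Building on their argument, Glazyrin, Karasev, and Polyanskii \cite[Corollary~1.7]{gkp1} replaced hyperplanes with arbitrary algebraic hypersurfaces: \emph{the zero set of a nonzero real polynomial of degree $n$ stays at distance at least $1/n$ from some point of $B^d$.}

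This result corresponds to planks of equal widths. The following terminology is convenient for the general case.

\begin{definition}
For a nonzero $P\in\R[x_1,\dots,x_d]$ and $\delta>0$, the \emph{polynomial plank} $\Pi(P,\delta)$ is the open $\delta$-neighborhood of the real zero set of $P$. Its \emph{cost} is $\delta\deg P$. On the unit sphere $S^{d-1}$, we require $P$ to have a nonzero restriction to the sphere, and take the open $\delta$-neighborhood, in the angular metric, of the zero set of this restriction.
\end{definition}

So a single polynomial plank covering $B^d$ has cost greater than $1$. The common generalization of this fact and of Bang's theorem for the ball was conjectured in \cite[Conjecture~1.8]{gkp1}, and its spherical version was stated in \cite{gkp2}.

\begin{conjecture}[Glazyrin, Karasev, Polyanskii]
\label{conj}
A finite family of polynomial planks cannot cover $B^d$ if its total cost is at most $1$, and cannot cover $S^{d-1}$ if its total cost is at most $\pi/2$.
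\end{conjecture}

The complex analogs of this conjecture hold with sharp constants \cite{gkp1,gkp2}. In the real case, the best result we know of is the spherical statement with $1/e$ in place of $\pi/2$, proved in \cite{gkp2}. The recent advances on the strong polarization conjecture \cite{mom} and on partial coverings \cite{bp} concern linear forms and ordinary planks.

Our main result is that Conjecture~\ref{conj} is false.

\begin{theorem}
\label{thm:main}
There exist a constant $c<1$ and a polynomial $P_1\in\R[x_1,x_2]$ of degree $4$ with the following property. For $\delta_1=1/9$ and every sufficiently small $\delta_2>0$, there is a nonzero $P_2\in\R[x_1,x_2]$ such that
\[
B^2\subset\Pi(P_1,\delta_1)\cup\Pi(P_2,\delta_2)\quad\text{and}\quad \delta_1\deg P_1+\delta_2\deg P_2\le c.
\]
\end{theorem}

\begin{corollary}
\label{cor:all}
For every $d\ge2$, the ball $B^d$ can be covered by two polynomial planks of total cost less than $1$. For every $d\ge3$, the sphere $S^{d-1}$ can be covered by two polynomial planks of total cost less than $\pi/2$.
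\end{corollary}

\begin{remark}
Neither the dimensions nor the number of planks can be reduced here. For $B^1$ and $S^1$ the conjecture follows by comparing lengths, and for one polynomial it is proved in \cite{gkp1}.
\end{remark}

In the positive direction, we prove both parts of the conjecture up to the factor $2/\pi$, in all dimensions and for any number of polynomials.

\begin{theorem}
\label{thm:sphere}
Let $P_1,\dots,P_N\in\R[x_1,\dots,x_d]$, $d\ge2$, have nonzero restrictions to $S^{d-1}$, and let $\delta_1,\dots,\delta_N>0$ satisfy
\[
\sum_{k=1}^N\delta_k\deg P_k\le1.
\]
Then every maximum point of $\prod_k|P_k|^{\delta_k}$ on $S^{d-1}$ is, for each $k$, at angular distance at least $\delta_k$ from the zeros of $P_k$ on $S^{d-1}$.
\end{theorem}

\begin{theorem}
\label{thm:ball}
Let $P_1,\dots,P_N\in\R[x_1,\dots,x_d]$ be nonzero, and let $\delta_1,\dots,\delta_N>0$ satisfy
\[
\sum_{k=1}^N\delta_k\deg P_k\le\frac2\pi.
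\]
Then every maximum point on $B^d$ of the function
\[
(1+|x|)^{-(1+|x|)}(1-|x|)^{-(1-|x|)}\prod_{k=1}^N|P_k(x)|^{\pi\delta_k}
\]
is, for each $k$, at distance at least $\delta_k$ from the zero set of $P_k$. Here $0^0=1$.
\end{theorem}

\begin{remark}
Thus, for $d\ge2$, the infimum of the total costs of coverings of $B^d$ lies in $[2/\pi,1)$. We do not determine its value. The constant $c$ in Theorem~\ref{thm:main} comes from a perturbation argument and is very close to $1$.
\end{remark}

The polynomial $P_2$ in Theorem~\ref{thm:main} is produced by a general lemma that turns a maximum of logarithmic potentials into a polynomial plank. Its simplest application concerns the full version of Bang's theorem, in which the ball is replaced by any convex body of width $2$. This version has no polynomial analog with the same constant, even for one polynomial.

\begin{theorem}
\label{thm:triangle}
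For some $n$, there is a nonzero $Q\in\R[x_1,x_2]$ of degree $n$ such that every point of a regular triangle of width $2$ is at distance less than $1/n$ from the zero set of $Q$.
\end{theorem}

\section{Proofs of the results on avoiding zeros}

Throughout the paper, for a bounded measurable function $\phi:\R\to\R$ with compact support, we write
\[
V_\phi(\zeta)=\int\phi(s)\log|\zeta-s|\,ds,\qquad\zeta\in\CC,
\]
and we write $V_I$ when $\phi$ is the indicator $1_I$ of a set $I$. The function $V_\phi$ is continuous in $\CC$ and harmonic outside the support of $\phi$.

We use the extended maximum principle (see \cite[Section~3.6]{ransford}) in the following form. If $\Omega\subset\CC$ is the complement of a segment or of two disjoint rays, then a subharmonic function in $\Omega$ that is bounded above and has nonpositive upper limits at all finite boundary points is nonpositive.

As in \cite{gkp2}, we reduce the problem to one variable. The next lemma replaces the iterated Bernstein inequality used there. Estimates of this kind for polynomials with a multiple zero on the unit circle go back to Lachance, Saff, and Varga \cite{lsv}.

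\begin{lemma}
\label{lem:one}
Let $m,\sigma>0$ and $u(z)=m\log|z|+u_1(z)$, where $u_1$ is subharmonic in $\CC$. Suppose that $u\le0$ on $\R$ and that $u(z)-\sigma|\Im z|$ is bounded above in $\CC$. Then $u(x)<0$ for all real $x$ with $|x|<m/\sigma$.
\end{lemma}

\begin{proof}
Put $a=m/\sigma$ and $\Omega=\CC\setminus\{x\in\R:|x|\ge a\}$. In $\Omega$, take the branch of $S(z)=\sqrt{a^2-z^2}$ with positive real part, and set
\[
B(z)=\sigma\Re S(z)+m\log\left|\frac{z}{a+S(z)}\right|.
\]
The difference $u-B$ extends to a subharmonic function in $\Omega$. It is bounded above, because $|a+S|\le2a+|z|$ and
\[
2(\Re S)^2=|a^2-z^2|+a^2-\Re z^2\ge|z|^2-\Re z^2=2(\Im z)^2.
\]
On the two rays, the boundary values of $S$ are purely imaginary and $|a+S|=|z|$, so $B=0$ there. Hence $u\le B$ in $\Omega$. For real $x$ with $0<|x|<a$ and $\tau=S(x)/a\in(0,1)$, we have
\[
B(x)=m\left(\tau-\frac12\log\frac{1+\tau}{1-\tau}\right)<0.\qedhere
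\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $p$ be a maximum point and let $q\in S^{d-1}$ be a zero of $P_k$. Parametrize a great circle through $q$ and $p$ as $q\cos t+e\sin t$, and put
\[
u(t)=\sum_j\delta_j\log\left|\frac{P_j(q\cos t+e\sin t)}{P_j(p)}\right|,\qquad t\in\CC.
\]
A trigonometric polynomial of degree $n$ is $O(\exp(n|\Im t|))$, so Lemma~\ref{lem:one} applies with $m=\delta_k$ and $\sigma=1$. Since $u$ vanishes at the parameters of $p$, the angle between $p$ and $q$ is at least $\delta_k$.
\end{proof}

For the ball we use a radial multiplier, an idea from \cite{gkp1}.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $V=V_{[-1,1]}$. This function is even, $V(\zeta)=2\log|\zeta|+o(1)$ at infinity, and $V(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-2$ for $0\le r\le1$. So we are given a maximum point $p$ on $B^d$ of
\[
F(x)=\pi\sum_j\delta_j\log|P_j(x)|-V(|x|).
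\]
For a unit vector $e$, the function $\pi\sum_j\delta_j\log|P_j(te)|-V(t)$ is subharmonic (or identically $-\infty$) in $\CC\setminus[-1,1]$. It is bounded above, since $\pi\sum_j\delta_j\deg P_j\le2$. The maximum principle then shows that $F\le F(p)$ on all of $\R^d$.

The function $\Gamma(\zeta)=\pi|\Im\zeta|-V(\zeta)$ is even and continuous. It is subharmonic, as its Laplacian is $2\pi$ times the length measure on $\R\setminus[-1,1]$. Therefore $\Gamma(\sqrt\zeta)$ is well defined and subharmonic in $\CC$, the singularity at the origin being removable.

Let $q$ be a zero of $P_k$ and let $e=(p-q)/|p-q|$. For real $t$, we have $|q+te|^2=(t-t_0)^2+b^2$ with some real $t_0$ and $b$. Put
\[
u(t)=\pi\sum_j\delta_j\log|P_j(q+te)|+\Gamma\Big(\sqrt{(t-t_0)^2+b^2}\Big)-F(p),\qquad t\in\CC.
\]
On the real line, $u(t)=F(q+te)-F(p)\le0$. Since
\[
2\big(\Im\sqrt{z^2+b^2}\big)^2=|z^2+b^2|-b^2-\Re z^2\le2(\Im z)^2,
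\]
the function $u(t)-\pi|\Im t|$ is bounded above. As $u(|p-q|)=0$, Lemma~\ref{lem:one} with $m=\pi\delta_k$ and $\sigma=\pi$ gives $|p-q|\ge\delta_k$.
\end{proof}

\section{Proof of the result about the triangle}

We first develop the tool for constructing polynomial planks of small width.

\begin{definition}
A \emph{potential} is a function on $\CC^2$ given in the form
\[
u(z)=c_0+\int_S\log|F(z)|\,d\mu(F),
\]
where $c_0\in\R$ and $\mu$ is a finite positive measure on a compact set $S$ of nonzero complex polynomials of degree at most $2$. Its \emph{degree} is $\int_S\deg F\,d\mu(F)$. We say that $u$ has \emph{slope at least $\sigma$} at $p\in\R^2$ if $u(p)$ is finite and, for some unit vector $e\in\R^2$,
\[
\liminf_{\tau\to0+}\frac{u(p+i\tau e)-u(p)}{\tau}\ge\sigma.
\]
A member of a family of potentials is \emph{active} at $p$ if no other member has a larger value at $p$.
\end{definition}

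Slopes will be computed from the identities $V_\phi(\bar\zeta)=V_\phi(\zeta)$ and
\begin{equation}
\label{eq:poisson}
\frac{\partial}{\partial\tau}V_\phi(x+i\tau)=\int\frac{\tau\,\phi(s)\,ds}{(x-s)^2+\tau^2},\qquad x\in\R,\ \tau>0.
\end{equation}
If $\phi\ge a$ in a neighborhood of $x$, then the lower limit of \eqref{eq:poisson} as $\tau\to0+$ is at least $\pi a$. If $0\le\phi\le1$, then \eqref{eq:poisson} lies between $0$ and $\pi$.

\begin{lemma}
\label{lem:planks}
Let $E\subset\R^2$ be compact, and let $\mathcal U$ be a family of potentials of degree at most $L$ whose supremum $U$ is finite and continuous on $E$. Suppose that at every $p\in E$ some member of $\mathcal U$ is active and has slope at least $\sigma>0$. Let $\Lambda>\frac{\pi L}{2\sigma}$. Then for every sufficiently small $\delta>0$ there is a nonzero $Q\in\R[x_1,x_2]$ with
\[
E\subset\Pi(Q,\delta)\quad\text{and}\quad\delta\deg Q<\Lambda.
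\]
\end{lemma}

\begin{proof}
Fix $L_1>L$ and $\sigma>\sigma_1>\sigma_2>\sigma_3>0$ with $\frac{\pi L_1}{2\sigma_3}<\Lambda$.

\emph{Step 1: from potentials to polynomials.} This is an instance of the classical approximation of plurisubharmonic functions by logarithms of polynomials (compare \cite{siciak}), and we give a direct argument. Fix $p\in E$. There are $u\in\mathcal U$, $b\in\R^2$, and $\alpha>0$ with
\[
u(p+ib)>U(p)+\sigma_1|b|+2\alpha.
\]
Replacing $\log|F|$ by $\max\{\log|F|,-T\}$ in the formula for $u$ gives continuous functions $u_T$ that decrease to $u$ as $T\to\infty$. By compactness, $u_T<U+\alpha$ on $E$ for some $T$. Choose $F_1,F_2,\dots$ independently with distribution $\mu/\mu(S)$, and put
\[
f=\exp(m(c_0-2\alpha))\,F_1\cdots F_{\lfloor m\mu(S)\rfloor}.
\]
Apply the law of large numbers to $\deg F$, to $\log|F(p+ib)|$, and to the truncated logarithms. For the latter it holds uniformly on $E$, since they are bounded and equicontinuous. So for a large integer $m$ there is an outcome with
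\[
\deg f\le mL_1,\qquad\tfrac1m\log|f|\le U\text{ on }E,\qquad\tfrac1m\log|f(p+ib)|>U(p)+\sigma_1|b|.
\]
The last inequality persists in a neighborhood of $p$. Take a finite subcover of $E$, and raise the polynomials to suitable powers to make $m$ the same for all of them. We obtain finitely many polynomials $f_j$ of degree at most $mL_1$ such that the polynomials
\[
H_{j,b}(z)=\exp(-m\sigma_1|b|)\,f_j(z+ib),\qquad b\in\R^2,
\]
satisfy
\begin{equation}
\label{eq:Phi}
\Phi(p):=\max_{j,b}|H_{j,b}(p)|>\exp(mU(p))\ge\max_j|H_{j,0}(p)|\quad\text{for all }p\in E.
\end{equation}
Because of the exponential factor, all maximizing vectors $b$ lie in one closed disk $D$.

\emph{Step 2: the largest polynomial oscillates fast.} Suppose that $H=H_{j,b}$ attains the maximum $\Phi(p)$. Then $b\ne0$ by \eqref{eq:Phi}, and differentiation in $b$ gives $-\Im(\nabla H(p)/H(p))=m\sigma_1b/|b|$. In particular,
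\begin{equation}
\label{eq:fast}
H(p)\ne0\quad\text{and}\quad\left|\Im\frac{\nabla H(p)}{H(p)}\right|>m\sigma_2.
\end{equation}
By compactness, there is $\beta>0$ such that \eqref{eq:fast} holds whenever $p\in E$, $b\in D$, and $|H_{j,b}(p)|\ge(1-\beta)\Phi(p)$. Restrict $b$ to a fine finite net in $D$, and multiply the resulting polynomials by positive constants close to $1$. This gives polynomials $H_1,\dots,H_n$ of degree at most $mL_1$ such that, at every $p\in E$, those of largest absolute value satisfy \eqref{eq:fast}. By Sard's theorem, the constants can be chosen so that, for all $k\ne l$, zero is a regular value of $\psi_{kl}=\log|H_k/H_l|$ on $\{p\in\R^2:H_k(p)H_l(p)\ne0\}$.

\emph{Step 3: covering the ties.} Let $E_\tau$ be the set of $p\in E$ at which the two largest of the numbers $\log|H_k(p)|$ differ by less than $\tau$. By regularity and compactness, there is $a>0$ such that, for all small $\tau$ and all $p\in E_\tau$, the corresponding pair satisfies $|\nabla\psi_{kl}(p)|\ge2a$. The second derivatives of $\psi_{kl}$ are uniformly bounded near such points. So, for small $\delta$, the function $\psi_{kl}$ takes every value within $a\delta$ of $\psi_{kl}(p)$ in the open disk of radius $\delta$ about $p$. Hence $E_\tau\subset\Pi(Q_1,\delta)$ for the real polynomial given on $\R^2$ by
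\[
Q_1=\prod_{k<l}\ \prod_{\nu\in\mathbb Z,\ |\nu|a\delta\le\tau}\left(|H_k|^2-\exp(2\nu a\delta)|H_l|^2\right).
\]
If some $\psi_{kl}$ is constant, then the constant is nonzero, so $Q_1\ne0$ for small $\tau$. Moreover, $\delta\deg Q_1=O(\tau+\delta)$. We fix $\tau$ so small that $\limsup_{\delta\to0}\delta\deg Q_1<\Lambda-\frac{\pi L_1}{2\sigma_3}$.

\emph{Step 4: covering the rest.} We may assume that $E\ne E_\tau$. Put $t_0=\frac{\pi}{2m\sigma_3}$ and $M=\lceil t_0/\delta\rceil$, and define a real polynomial on $\R^2$ by
\[
Q_2=\Re\left(H_1^M+\dots+H_n^M\right).
\]
Then $\delta\deg Q_2\le\frac{\pi L_1}{2\sigma_3}+O(\delta)$. Let $p\in E\setminus E_\tau$, and let $H$ be the polynomial of largest absolute value at $p$. Let $e$ be the unit vector in the direction of $\Im(\nabla H(p)/H(p))$, and write $\partial_eH(p)/H(p)=A+iB$. The numbers $A$ and $B$ are bounded uniformly in $p$, and $B>m\sigma_2$. All other polynomials are smaller at $p$ by a factor of at least $\exp\tau$. Therefore, as $M\to\infty$,
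\[
Q_2\left(p+\frac{te}{M}\right)=|H(p)|^M\Big(\exp(At)\cos\big(Bt+M\arg H(p)\big)+o(1)\Big)
\]
uniformly in $p$ and $|t|\le t_0$. The argument of the cosine runs over an interval of length at least $\pi\sigma_2/\sigma_3>\pi$, so the cosine takes positive and negative values bounded away from zero. Thus, for small $\delta$, the polynomial $Q_2$ changes sign on this segment and has a zero at distance less than $t_0/M\le\delta$ from $p$. It remains to put $Q=Q_1Q_2$.
\end{proof}

The lemma places no condition on the slope of a potential at the points where it is not active. This allows us to lower the degree.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $l_1,l_2,l_3$ be the affine functions such that, on the triangle, $1+l_j$ is the distance to the $j$th side. On the triangle, $|l_j|\le1$ and $l_1+l_2+l_3=-1$, so $\max_j|l_j|\ge1/3$. For small $h>0$, let $I=\{s:h\le|s|\le1+h/2\}$, and consider the three potentials $V_I(l_j(z))$ of degree $2-h$.

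As $h\to0$, the function $V_I$ converges uniformly on $[-1,1]$ to $V_{[-1,1]}$, which is even and strictly increasing on $[0,1]$. So, for small $h$, the $j$th potential can be active at a point of the triangle only if $|l_j|\ge1/4$ there. At such a point its slope is at least $\pi$. By Lemma~\ref{lem:planks} with $\Lambda=1$, the triangle lies in some $\Pi(Q,\delta)$ with $\delta<1/\deg Q$.
\end{proof}

\section{Proofs of the results on covering the ball and the sphere}

We work in the disk of radius $9$. The proof of Theorem~\ref{thm:main} goes as follows.

\begin{itemize}
\item Perturb the circles of radii $4$ and $7$ to a quartic curve, and take its $1$-neighborhood. Apart from round annuli, which can be covered without loss, this leaves a central disk and a thin set along four circles.
\item For every line through the origin, construct a potential that covers the part of this remainder lying on the line, with almost no loss.
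\item The maximum of these potentials has a conical singularity at the origin. Use it to construct three more potentials of smaller degree, which exceed that maximum somewhere on each of the lines.
\item Lower the degree of the original potentials by cutting holes at those places, and apply Lemma~\ref{lem:planks}.
\end{itemize}

Let $\epsilon>0$ be small, and put
\[
\ell=\log\frac1\epsilon,\quad\lambda=\frac{11}{60}\epsilon,\quad\rho=\epsilon^{2/3},\quad\kappa=\epsilon^{7/6},\quad h=\epsilon^{7/4},\quad\eta=\epsilon^{15/8}.
\]
The symbols $O$ and $o$ refer to $\epsilon\to0$ and are uniform in all other variables. Writing $a\ll b$ for $a=o(b)$, we have
\[
h\rho\ll\epsilon^2\ell^2\ll\eta\ll h\ll h\ell\ll\epsilon\rho\ll\rho^2\ll\kappa\ll\epsilon/\ell.
\]
The polar coordinates of a point $p\in\R^2$ are always denoted by $(r,\theta)$.

\subsection*{The quartic}

Consider the polynomial
\[
P=(r^2-16)(r^2-49)-66\epsilon r^3\cos3\theta,
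\]
where $r^2=x_1^2+x_2^2$ and $r^3\cos3\theta=x_1^3-3x_1x_2^2$. Up to errors $O(\epsilon^2)$, the four roots of $t\mapsto P(t\cos\omega,t\sin\omega)$, which are real, equal
\begin{equation}
\label{eq:roots}
\pm4-16\epsilon\cos3\omega,\qquad\pm7+49\epsilon\cos3\omega.
\end{equation}
Put $A=[3-50\epsilon,5+50\epsilon]\cup[6-50\epsilon,8+50\epsilon]$. We are going to apply Lemma~\ref{lem:planks} to the compact set
\[
E=\{r\le2-\eta\}\cup\big(\{r\in A\}\setminus\Pi(P,1)\big).
\]

Let $J_\omega\subset\R$ be the closed $\eta$-neighborhood of $A\cup(-A)$ with the four open intervals of length $2-2\eta$ centered at the points \eqref{eq:roots} removed. It consists of eight intervals, lying within $O(\epsilon)$ of $\pm3,\pm5,\pm6,\pm8$, whose endpoints are $O(\epsilon)$-Lipschitz functions of $\omega$. We have $J_{\omega+\pi}=-J_\omega$, and the total length
\[
|J|=400\epsilon+16\eta
\]
of $J_\omega$ does not depend on $\omega$. Since $\epsilon^2\ll\eta$,
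\begin{equation}
\label{eq:margin}
[r-\eta/2,r+\eta/2]\subset J_\theta\quad\text{for all }p\in E\text{ with }r\in A.
\end{equation}
Define
\[
w(p)=\int_{J_\theta}\log\left|1-\frac rt\right|dt.
\]

\begin{claim}
\label{claim:cone}
In the disk $r\le2$, we have $w=\lambda r\cos3\theta+w_1$, where $w_1$ is continuous and $|\nabla w_1|=O(\epsilon r+\epsilon^2)$ for $r>0$. In particular, $w$ is $O(\epsilon)$-Lipschitz in this disk.
\end{claim}

\begin{proof}
Write
\[
w=-r\int_{J_\theta}\frac{dt}{t}+\int_{J_\theta}\left(\log\left(1-\frac rt\right)+\frac rt\right)dt.
\]
The second term has derivative $O(\epsilon r)$ in $r$ and $O(\epsilon r^2)$ in $\theta$. By symmetry, $-\int_{J_\theta}dt/t$ is the integral of $dt/t$ over the four removed intervals. Since the derivative of $\log\frac{R+1}{R-1}$ is $-\frac{2}{R^2-1}$, this integral equals
\begin{equation}
\label{eq:lambda}
4\epsilon\left(\frac{16}{4^2-1}-\frac{49}{7^2-1}\right)\cos3\theta=\lambda\cos3\theta,
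\end{equation}
up to an error that is $O(\epsilon^2)$ together with its derivative in $\theta$.
\end{proof}

\begin{remark}
This is where the large width of the first plank is used. The reciprocals of the four roots sum to zero, which corresponds to $\frac{16}{4^2}-\frac{49}{7^2}=0$. Replacing the roots by intervals destroys the cancellation in \eqref{eq:lambda}.
\end{remark}

\subsection*{The potentials}

Given an angle $\omega$, we use the coordinates
\[
x=z_1\cos\omega+z_2\sin\omega,\qquad y=-z_1\sin\omega+z_2\cos\omega
\]
on $\CC^2$ and on $\R^2$, and we call the real line $y=0$ the \emph{axis}.

The central disk is handled by lines orthogonal to the axis. Let
\[
g(\zeta)=V_{[-2,2]}(\zeta)-V_{[-2,2]}(0).
\]
On the real line, $g$ is even and $g'(t)=\log\left|\frac{t+2}{t-2}\right|$. Thus $g'(t)\ge t$ on $[0,2)$, $g'(t)=t+O(t^3)$ near zero, and $g'(t)\ge4/t\ge t/25$ on $(2,9]$. As $r^2=x^2+y^2$ at real points, we get
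\begin{equation}
\label{eq:g}
g(r)-g(x)\ge\frac{y^2}{50}\quad(r\le9),\qquad0\le g(r)-g(x)-\frac{y^2}2=O(r^4)\quad(r\le1).
\end{equation}

For the thin part of $E$ we use the conics
\[
C_{s,t}=(x-s)(x-t)+\frac{t-s}{2t}\,y^2,
\]
which have the same curvature at $(t,0)$ as the circle $r=|t|$. Fix a smooth even function $\chi\ge0$ with integral $1$ supported in $\{1/2\le|s|\le1\}$, and put
\[
W_\omega=\int_{J_\omega}\int\chi(s)\log\left|\frac{C_{s,t}}{t}\right|ds\,dt-|J|\,V_\chi(x).
\]
Then $W_\omega=w$ on the axis, and $W_{\omega+\pi}=W_\omega$.

The function $W_\omega(p)$ is continuous in $(\omega,p)$. Indeed, $2tC_{s,t}$ is a polynomial in $(s,t)$ containing the monomial $2st^2$, and the functions $\log|F|$, for $F$ in a compact set of nonzero polynomials of bounded degree, are uniformly integrable on bounded sets.

For real $y$ with $|y|\le\epsilon^{1/3}$, and for $|s|\le1$ and $2\le|t|\le9$, the conic has real roots in $x$:
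\[
C_{s,t}=(x-s-\xi)(x-t+\xi),\qquad\xi=\frac{y^2}{2t}+O(y^4).
\]
Here $\xi$ is the small solution of $\xi(t-s-\xi)=\frac{t-s}{2t}y^2$, and its derivatives in $s$ and $t$ are $O(y^2)$. For fixed $t$, the map $s\mapsto s+\xi$ takes the density $\chi$ to a smooth density $\chi+O(y^2)$. So for such $y$ and all complex $x$,
\begin{equation}
\label{eq:W}
W_\omega=\int\chi(s)\int_{J_\omega}\log\left|\frac{x-t+\xi}{t}\right|dt\,ds+V_\psi(x),\qquad\psi=O(\epsilon y^2),
\end{equation}
where $\psi$ depends on $\omega$ and $y$ and is supported in $[-2,2]$.

\begin{claim}
\label{claim:W}
Put $G(p)=g(r)+w(p)$. For all $\omega$ and all $p\in E$,
\begin{equation}
\label{eq:upper}
g(x)+W_\omega(p)\le G(p)-\frac{y^2}{100}+O(\epsilon^2\ell^2).
\end{equation}
Moreover, if $r\le2$, $|y|\le\epsilon^{1/3}$, and $p'$ is the projection of $p$ to the axis, then
\begin{equation}
\label{eq:inner}
W_\omega(p)=w(p')+O(\epsilon y^2).
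\end{equation}
\end{claim}

\begin{proof}
Formula \eqref{eq:inner} follows from \eqref{eq:W}, as $x$ stays away from $J_\omega$. By \eqref{eq:g}, for \eqref{eq:upper} it is enough to show that
\begin{equation}
\label{eq:diff}
W_\omega(p)-w(p)\le O(\epsilon\ell|y|+\epsilon^2\ell)+o(1)\,y^2.
\end{equation}
Note that the integral of $\big|\log|1-r/t|\big|$ over a subset of $\{2\le|t|\le9\}$ of measure $\Delta$ is $O((\Delta+\epsilon^2)\ell)$. To see this, treat $|t-r|<\epsilon^2$ separately.

If $|y|\ge\epsilon^{1/3}$, then \eqref{eq:diff} follows from $W_\omega(p)\le O(\epsilon)$ and $w(p)=O(\epsilon\ell)$. If $|y|\le\epsilon^{1/3}$ and $r\le2$, it follows from \eqref{eq:inner} and Claim~\ref{claim:cone}.

It remains to consider $|y|\le\epsilon^{1/3}$ and $r\in A$. Adding a multiple of $\pi$ to $\omega$, we may assume that $x>0$ and $\omega-\theta=O(|y|)$. The corresponding endpoints of $J_\omega$ and $J_\theta$ then differ by $O(\epsilon|y|)$. We fix $s$ and compare the inner integral in \eqref{eq:W} with $w(p)$, one interval at a time.

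By \eqref{eq:margin}, one interval of $J_\omega$ lies within $O(\epsilon)$ of $r$, and the other seven are at distance at least $1/2$ from $r$. On those seven the integrand is bounded and equals $\log|1-r/t|+O(y^2)$, so they contribute $O(\epsilon|y|)$ to the difference. On the remaining interval substitute
\[
t'=t-\xi+r-x=t+\frac{y^2}2\left(\frac1r-\frac1t\right)+O(y^4)=t+O(\epsilon|y|).
\]
The integrand becomes $\log|1-r/t'|+O(y^2)$, and $dt=(1+O(y^2))\,dt'$. The new interval of integration differs from the corresponding interval of $J_\theta$ by a set of measure $O(\epsilon|y|)$. So this interval contributes $O(\epsilon\ell y^2+\epsilon\ell|y|+\epsilon^2\ell)$, which proves \eqref{eq:diff}.
\end{proof}

Now we define the family. For $\omega\in[\pi/12,5\pi/12]$, put
\[
I_\omega=\left[\frac{\rho}{\sin\omega},\frac{\rho}{\sin\omega}+h\right],\qquad u_\omega=g(x)+W_\omega-V_{I_\omega}(x).
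\]
This function is built from the conics and from the linear polynomials $x-s$ with density $1_{[-2,2]}-|J|\chi-1_{I_\omega}\ge0$. So it is a potential of degree
\[
L=4+|J|-h.
\]
Next, in the coordinates corresponding to $\omega=0$, put
\[
\zeta=x+\frac{i\rho y}{\pi},\qquad\phi=(1-\kappa)1_{[-2,2]}-|J|\chi\ge0,
\]
and
\begin{equation}
\label{eq:v}
v=(1-\kappa)g(x)+W_0+\big(V_\phi(\zeta)-V_\phi(x)\big)+2\kappa V_{[0,9\rho]}(x)-\frac{\rho^2+\lambda\rho}{2}.
\end{equation}
After cancellation,
\begin{equation}
\label{eq:v2}
v=V_\phi(\zeta)+2\kappa V_{[0,9\rho]}(x)+\int_{J_0}\int\chi(s)\log|C_{s,t}|\,ds\,dt+\mathrm{const}.
\end{equation}
So $v$ is a potential of degree $4+|J|-4\kappa+18\kappa\rho<L$.

Let $\mathcal U$ consist of all $u_\omega$, of $v$, and of their rotations by $\pm2\pi/3$. The set $E$ and the function $G$ are invariant under these rotations. The members of $\mathcal U$ are jointly continuous in the point of $E$ and in a parameter from a compact set. Hence their supremum $U$ is attained and is continuous on $E$.

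Every line through the origin is the axis of some $u_\omega$ or of one of its rotations, and $u_\omega=G-V_{I_\omega}(x)$ on the axis. For real $x$, we have
\begin{equation}
\label{eq:hole}
V_{I_\omega}(x)=O(h\ell)\quad(|x|\le9),\qquad V_{I_\omega}(x)=h\log|x|+O(h\rho)\quad(1\le|x|\le9).
\end{equation}
Therefore, on $E$,
\begin{equation}
\label{eq:lower}
U\ge G-O(h\ell),\qquad\text{and}\qquad U\ge G-h\log r-O(h\rho)\quad\text{if }r\in A.
\end{equation}

\subsection*{The slopes}

We start with the potential $v$.

\begin{claim}
\label{claim:v}
In the coordinates corresponding to $\omega=0$, for real $|x|\le\epsilon^{1/13}$ and $|y|\le100\rho$,
\begin{equation}
\label{eq:vG}
v-G=-\frac{(|y|-\rho)^2}{2}+2\lambda y\sin2\theta-\frac{\lambda\rho}{2}-R+o(\epsilon\rho),
\end{equation}
where $0\le R=O(r^4+\kappa r^2)$.
\end{claim}

\begin{proof}
By \eqref{eq:g}, we have $(1-\kappa)g(x)-g(r)=-y^2/2-R$ with $R$ as stated. By \eqref{eq:inner} and Claim~\ref{claim:cone},
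\[
W_0-w=\lambda(r\cos\theta-r\cos3\theta)+o(\epsilon\rho)=2\lambda y\sin2\theta+o(\epsilon\rho).
\]
Since $\phi=1-\kappa$ on $[-1/2,1/2]$, the derivative \eqref{eq:poisson} equals $\pi(1-\kappa)+O(\tau)$. Integrating it up to $\tau=\rho|y|/\pi$ gives
\[
V_\phi(\zeta)-V_\phi(x)=\rho|y|+O(\kappa\rho^2+\rho^4)=\rho|y|+o(\epsilon\rho).
\]
Finally, $\kappa V_{[0,9\rho]}(x)=O(\kappa\rho\ell)=o(\epsilon\rho)$. Substituting these estimates in \eqref{eq:v} gives \eqref{eq:vG}.
\end{proof}

\begin{claim}
\label{claim:slope-v}
If $v$ is active at $p\in E$, then it has slope at least $\pi$ at $p$.
\end{claim}

\begin{proof}
Since $0\le\phi\le1$, we have $V_\phi(\zeta)-V_\phi(x)\le\rho|y|$ at all real points. So \eqref{eq:upper} and \eqref{eq:v} give
\[
v-G\le-\frac{y^2}{100}+\rho|y|-\kappa g(x)-\frac{\rho^2}2+o(\rho^2).
\]
On the other hand, $v-G\ge-O(h\ell)$ at $p$ by \eqref{eq:lower}. As $g(x)\ge x^2/50$, it follows that
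\[
\frac{y^2}{100}+\frac{\kappa x^2}{50}\le\rho|y|.
\]
Hence $|y|\le100\rho$ and $x=O(\rho/\sqrt\kappa)=O(\epsilon^{1/12})$. So Claim~\ref{claim:v} applies, and the right-hand side of \eqref{eq:vG} is at least $-o(\epsilon\rho)$.

This first shows that $(|y|-\rho)^2=O(\epsilon\rho)$, so $|y|=(1+o(1))\rho$. Put $X=x/|y|$. Then $2y\sin2\theta=\frac{4X}{1+X^2}|y|$, and the same inequality gives
\[
\frac{4X}{1+X^2}\ge\frac12-o(1).
\]
Therefore $1/8<X<8$, and $0<x<9\rho$.

Now replace $x$ by $x+i\tau\operatorname{sign}y$ in \eqref{eq:v2}. This adds $\tau$ to $|\Im\zeta|=O(\rho^2)$. At $\tau=0+$, the first term grows at the rate $\pi(1-\kappa)+O(\rho^2)$, and the second at the rate $2\pi\kappa$. The third term does not decrease, because the conics have real roots in $x$. Since $\rho^2\ll\kappa$, the total rate is at least $\pi$.
\end{proof}

\begin{claim}
\label{claim:slope-u}
If $u_\omega$ is active at $p\in E$, then it has slope at least $\pi(1-\eta)$ at $p$.
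\end{claim}

\begin{proof}
Let $(x,y)$ be the coordinates of $p$ corresponding to $\omega$. By \eqref{eq:upper} and \eqref{eq:hole},
\begin{equation}
\label{eq:uG}
u_\omega(p)\le G(p)-\frac{y^2}{100}+O(h\ell),
\end{equation}
so $y^2=O(h\ell)$ by \eqref{eq:lower}. Keep this $y$ fixed. By \eqref{eq:W}, as a function of the first coordinate, $u_\omega$ equals $V_\Psi$ up to a constant, where
\[
\Psi=1_{[-2,2]}-1_{I_\omega}+\psi+\psi_1.
\]
Here $\psi_1\ge0$ is the average, with weight $\chi(s)$, of the densities of the images of the length measure on $J_\omega$ under $t\mapsto t-\xi$. By \eqref{eq:poisson}, it is enough to show that $\Psi\ge1-\eta$ near $x$.

Suppose first that $r\le2-\eta$. Since $\psi=O(\epsilon h\ell)=o(\eta)$, we only have to exclude $x\in I_\omega$. In that case, $p$ is within $O(\sqrt{h\ell})=o(\rho)$ of the point with standard coordinates $(\rho\cot\omega,\rho)$. Then $r=O(\rho)$ and $2\sin2\theta=2\sin2\omega+o(1)\ge1-o(1)$. In \eqref{eq:vG}, both the first term and $R$ are $o(\epsilon\rho)$, and we obtain
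\[
v(p)\ge G(p)+\frac{\lambda\rho}{2}-o(\epsilon\rho).
\]
As $h\ell\ll\epsilon\rho$, inequality \eqref{eq:uG} gives $v(p)>u_\omega(p)$, a contradiction.

Suppose now that $r\in A$. Then $V_{I_\omega}(x)=h\log r+O(h\rho)$. So \eqref{eq:upper} and the second inequality in \eqref{eq:lower} give the better bound $y=O(\epsilon\ell)$. Assume that $x>0$; the other case is symmetric, with $J_{\omega+\pi}=-J_\omega$ in place of $J_\omega$. The quantities $r-x$ and $\xi$, as well as the differences between the corresponding endpoints of $J_\omega$ and $J_\theta$, are $O(\epsilon^2\ell^2)=o(\eta)$. By \eqref{eq:margin}, for every $s$ the image of $J_\omega$ under $t\mapsto t-\xi$ contains $[x-\eta/4,x+\eta/4]$. On this interval, $\Psi=\psi_1=1+O(y^2)\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claims~\ref{claim:slope-v} and~\ref{claim:slope-u} and the rotational symmetry, $\mathcal U$ satisfies the assumptions of Lemma~\ref{lem:planks} with $\sigma=\pi(1-\eta)$. We have
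\[
\frac{\pi L}{2\sigma}=\frac{4+400\epsilon+16\eta-h}{2(1-\eta)}=2+200\epsilon-\frac h2+O(\eta).
\]
Fix $\epsilon$ so small that all the claims hold, that this number is less than $2+200\epsilon-h/3$, and that $\eta<h/24$. For every sufficiently small $\delta$, Lemma~\ref{lem:planks} gives a polynomial plank $\Pi(Q,\delta)\supset E$ of cost less than $2+200\epsilon-h/3$.

Every point of the disk $r\le9$ outside $E\cup\Pi(P,1)$ satisfies
\[
r\in[2-\eta,3-50\epsilon]\cup[5+50\epsilon,6-50\epsilon]\cup[8+50\epsilon,9].
\]
These intervals have total length $3-200\epsilon+\eta$. A closed annulus of width $a$ is covered by the open $\delta$-neighborhoods of at most $\frac{a}{2\delta}+1$ concentric circles. So the three annuli are covered by $\Pi(Q',\delta)$, where $Q'$ is a product of equations of circles and $\delta\deg Q'\le3-200\epsilon+\eta+6\delta$.

Thus $\Pi(P,1)$ and $\Pi(QQ',\delta)$ cover the disk of radius $9$. For small $\delta$, their total cost is at most
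\[
4+\left(2+200\epsilon-\frac h3\right)+(3-200\epsilon+\eta+6\delta)\le9-\frac h4.
\]
Scaling by $1/9$ proves the theorem with $c=1-h/36$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $P_1$ and $P_2$ from Theorem~\ref{thm:main} with $\delta_2<1-c$. Regarded as polynomials in more variables, they give a covering of the unit ball of any dimension at least $2$, with the same cost.

For the sphere we approximate a ball by a cap of a large sphere, as in \cite{gkp1}. Let $d\ge3$ and consider the above covering of $B^{d-1}\subset\{x_d=0\}$. By compactness, it remains a covering when $\delta_1$ and $\delta_2$ are slightly decreased. The vertical lift of the ball $2B^{d-1}$ to either half of the sphere of radius $R$ increases lengths by a factor of at most $1+O(R^{-2})$. So, for large $R$, the intrinsic $\delta_k$-neighborhoods of the zero sets of $P_k$ on this sphere cover the two polar caps of intrinsic radius $1$.

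The remaining belt has width $\pi R-2$. It is covered by the $\delta_2$-neighborhoods of at most $\frac{\pi R-2}{2\delta_2}+1$ horizontal sections. Multiply $P_2$ by the linear equations of these sections. Both polynomials have nonzero restrictions to the sphere, and the total cost is at most
\[
c+\frac{\pi R}{2}-1+\delta_2<\frac{\pi R}{2}.
\]
It remains to scale by $1/R$.
\end{proof}

\end{document}
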